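\documentclass[12pt,twoside,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{para}[subsection]{}
\newenvironment{pf}{\proof[\proofname]}{\endproof}
\numberwithin{equation}{subsection}

\newcommand{\bC}{\mathbf C}
\newcommand{\bR}{\mathbf R}
\newcommand{\bP}{\mathbf P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fz}{\mathfrak z}
\newcommand{\cH}{\mathcal H}
\newcommand{\ep}{\varepsilon}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\db}{\bar\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Spec}{\operatorname{Spec}}

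\begin{document}
\title{Realization of polarized log Hodge structures by variations on algebraic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every real polarized log Hodge structure on the standard log point is shown to be the limit of a variation of polarized real Hodge structure on a punctured projective line. More generally, on any compact Riemann surface, finitely many local variations can be prescribed to any finite order.
\end{abstract}
\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnote[0]{\hspace{-18pt}2020 {\it Mathematics Subject Classification}. Primary 14D07; Secondary 32G20, 14A21, 53C07\\
{\it key words}. log Hodge structure, nilpotent orbit, harmonic metric}

{\bf Contents}

\medskip

\S\ref{s:plh}. Real polarized log Hodge structures

\S\ref{s:mt}. Main theorems

\S\ref{s:rev}. Review of harmonic metrics

\S\ref{s:loc}. Local models

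\S\ref{s:conc}. Concentration of curvature

\S\ref{s:solve}. Correction of the metric

\S\ref{s:pf}. Proofs of the main theorems

\section*{Introduction}

The subject of this paper is a global converse of the nilpotent orbit theorem in one variable: with real coefficients, every polarized log Hodge structure on the standard log point is the limit of a variation on an algebraic curve.

Polarized log Hodge structures (\cite{KU}) axiomatize the limits found by Schmid \cite{Sc}. Fujisawa and Nakayama proved that projective vertical exact log smooth families give such structures if the base has log rank at most one (\cite{FN3}) or if the family is semistable (\cite{FN4}). These families need not be smoothable (\cite{PP}), so the structures are obtained without taking any limit. One is led to ask whether the axioms admit more objects than the limits of variations on algebraic varieties. Locally there is no problem, since a polarized log Hodge structure on a point extends to an analytic neighborhood (\cite{FN4} Section 4; cf.\ \cite{Ca}). But this extension loses its positivity away from the point.

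We prove that, in log rank one and over $\bR$, there is no global obstruction. This holds for all weights and Hodge numbers, at finitely many points at once, and to any finite order at each of them. The variation has the same Hodge numbers as the given objects, and its other local monodromies are finite. We also prove an approximation theorem of Runge type for period maps.

The earlier existence results known to us are of two kinds. For Hermitian symmetric period domains one can use curves in arithmetic quotients. For general Hodge numbers there are constructions which control discrete invariants, such as Hodge numbers and conjugacy classes of local monodromies (\cite{S3}, \cite{Fe}, \cite{Ar}). Here we also prescribe all the continuous invariants, that is, the extension classes of the limit mixed Hodge structure and the Taylor coefficients of the period map. The statement can be compared with the extension theorem of Katz and Gabber \cite{Ka} for local Galois representations.

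The proof goes as follows. The Higgs field is easily made algebraic. We extend the Hodge metric arbitrarily, which produces a curvature away from the given points. We then concentrate this curvature at many new punctures with small rational weights, and correct the small error that remains. The correction disturbs the prescribed jets, and Brouwer's fixed point theorem restores them. The concentration is a matrix version of the classical approximation of a surface by polyhedra (see \cite{Tr}). The correction uses Donaldson's Dirichlet problem \cite{Do}, an exhaustion as in \cite{Mo}, and the normalization of Uhlenbeck and Yau \cite{UY}.

Section \ref{s:plh} fixes the definitions and Section \ref{s:mt} contains the statements. Section \ref{s:rev} collects the known results which we use. Section \ref{s:loc} treats the prescribed points. The main construction is in Section \ref{s:conc}, and the correction is in Section \ref{s:solve}. They are combined in Section \ref{s:pf}.

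\bigskip

\noindent {\sc Notation and Terminology.}
For a local coordinate $t$ on a Riemann surface, $\partial$ and $\db$ mean $\partial/\partial t$ and $\partial/\partial\bar t$, and $dA$ is the Lebesgue measure. On a punctured disc we write $t=e^{2\pi iz}$. Two Hermitian metrics are {\it comparable} if each is bounded by a constant multiple of the other. A Hermitian matrix is {\it rational} if its eigenvalues are rational numbers. Hodge numbers $(h^{p,w-p})_p$ have {\it no gap} if the set of $p$ with $h^{p,w-p}\ne0$ is an interval with at least two elements.

\section{Real polarized log Hodge structures}\label{s:plh}

\begin{para}
An {\it $\bR$-PLH} is defined as a nonk\'et PLH in \cite{FN3} 1.1--1.2, with a local system of real vector spaces in place of the lattice. Let $C$ be a Riemann surface endowed with the log structure given by a finite subset $\Sigma$. A {\it variation of $\bR$-PLH} on $C$ is an $\bR$-PLH satisfying the Griffiths transversality on $C$ itself. By the nilpotent orbit theorem, this is the same as a variation of polarized real Hodge structure on $C\ssm\Sigma$ with unipotent local monodromies along $\Sigma$. See \cite{Sc} and \cite{KU} 2.5. That the results of \cite{Sc} do not require a lattice is explained in \cite{SS}.
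\end{para}

\begin{para}\label{germ}
Let $D$ be the period domain of a real vector space with a polarizing form $Q$, and let $\check D$ be its compact dual. A variation of $\bR$-PLH on a disc, with $\Sigma=\{0\}$, is given by a pair $(N,\Psi)$. Here $N$ is a real nilpotent infinitesimal isometry of $Q$, and $\Psi$ is a holomorphic map from the disc to $\check D$ such that
$$z\mapsto e^{zN}\Psi(e^{2\pi iz})$$
is a horizontal map to $D$. We allow $N=0$. The pullback to the $k$-th infinitesimal neighborhood $\Spec\bC[t]/(t^{k+1})$, with the induced log structure, is determined by $N$ and $\Psi\bmod t^{k+1}$.

For $k=0$ this neighborhood is the standard log point. An $\bR$-PLH on it is a pair $(N,F)$ which generates a nilpotent orbit. It extends to a small disc by taking $\Psi$ constant.
\end{para}

\begin{para}\label{gap}
We also use polarized complex variations (\cite{De}, \cite{S1}). The local theory applies to them by adding the complex conjugate.

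If $h^{p,w-p}=0$, then $F^{p+1}=F^p$ is flat by the transversality, and the flat Hermitian form is nondegenerate on it. Hence the complexification of a real variation is an orthogonal sum of complex variations $H_I$, where $I$ runs over the maximal intervals on which the Hodge numbers do not vanish. The complex conjugation exchanges $H_I$ and $H_{w-I}$. Thus a real variation amounts to one complex variation for each pair $I\ne w-I$, together with a real variation for the interval $I=w-I$ if there is one. If $I$ has only one element, $H_I$ is a unitary local system. In the situation of \ref{germ} it is then constant.
\end{para}

\section{Main theorems}\label{s:mt}

\begin{thm}\label{t:main}
Let $C$ be a compact connected Riemann surface with the log structure given by a nonempty finite subset $\Sigma$, and let $k\ge0$. For each $x\in\Sigma$, let $H_x$ be a variation of $\bR$-PLH on a neighborhood of $x$. Assume that all $H_x$ have the same weight and the same Hodge numbers. Then there are a finite subset $T$ of $C\ssm\Sigma$ and a variation $H$ of $\bR$-PLH on $C\ssm T$ having the following properties.

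$(1)$ For each $x\in\Sigma$, the pullbacks of $H$ and $H_x$ to the $k$-th infinitesimal neighborhood of $x$ are isomorphic as $\bR$-PLHs.

$(2)$ The local monodromy of $H$ at each point of $T$ has finite order.

$(3)$ If the Hodge numbers have no gap, the monodromy group of $H$ is Zariski dense in the special orthogonal or symplectic group of the polarization.
\end{thm}

The case $k=0$ is the converse of the nilpotent orbit theorem.

\begin{cor}\label{c:main}
Let $H_0$ be an $\bR$-PLH on the standard log point.

$(1)$ There is a variation of polarized real Hodge structure on a Zariski open subset of $\bP^1$ whose limit at $0$ is $H_0$ and whose other local monodromies are finite.

$(2)$ There are a smooth projective curve $C'$, a nonempty finite subset $\Sigma'$, and a variation of $\bR$-PLH on the whole of $C'$ whose fiber at every point of $\Sigma'$ is $H_0$.
\end{cor}

\begin{cor}\label{c:geom}
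Let $X$ be projective, vertical, saturated and log smooth over the standard log point. Then, for each $q$, the real PLH on the $q$-th cohomology of $X$ is the limit of a variation of polarized real Hodge structure on an algebraic curve, whether or not $X$ is smoothable.
\end{cor}

The next theorem concerns uniform approximation in place of jets.

\begin{thm}\label{t:runge}
Let $F$ be a horizontal holomorphic map from the unit disc to a period domain, and let $\rho<1$. Then, on $\{|t|\le\rho\}$, the map $F$ is a uniform limit of branches of period maps of variations of polarized real Hodge structure with finite local monodromies, each defined on a Zariski open subset of $\bP^1$ containing $\{|t|\le\rho\}$.
\end{thm}

\begin{rem}
(1) The set $T$ cannot be omitted, because every variation on $\bP^1\ssm\{0\}$ is constant.

(2) For example, take the Hodge numbers $(1,1,1,1)$ and a maximally unipotent monodromy. Theorem \ref{t:main} says that the limit real mixed Hodge structure and any finite number of higher Taylor coefficients of the Yukawa coupling can be prescribed together.

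(3) Real coefficients are essential to our method. We do not obtain a rational structure on $H$, and we do not settle the stronger question whether the PLH in Corollary \ref{c:geom} is a direct summand of the limit of a family of smooth projective varieties. Bases of higher log rank are not treated either.
\end{rem}

\section{Review of harmonic metrics}\label{s:rev}

\begin{para}\label{setup}
Let $V=\bigoplus_pV^p$ be an orthogonal grading of a Hermitian vector space of dimension $n$. Assume that the numbers $\dim V^p$ have no gap. Put $F_*^p=\bigoplus_{j\ge p}V^j$, and denote the adjoint by $\dagger$. We work in one of the following two cases.

(C) $G=\mathrm{SL}(V)$.

(R) $V$ is the complexification of a real Hodge structure of weight $w$ polarized by $Q$, the Hermitian product is the Hodge metric, and $G=\mathrm{SL}(V)\cap\mathrm{Aut}(Q)$.

Let $G_{\bR}$ be the subgroup of $G$ preserving the Hermitian form which is $(-1)^p$ times the given one on $V^p$. The period domain is $D=G_{\bR}F_*$, and $\check D=GF_*$. The Lie algebra of $G$ is graded as $\fg=\bigoplus\fg^j$, where $\fg^jV^p\subset V^{p+j}$. Let $G^0$ be the subgroup of $G$ preserving the grading. It is connected and reductive, and $G^0_{\bR}=G^0\cap G_{\bR}$ is a maximal compact subgroup. Let $\fp$ be the space of Hermitian elements of $\fg^0$.
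\end{para}

\begin{lem}\label{l:schur}
An endomorphism $X$ of $V$ which preserves the grading and commutes with $\fg^{-1}$ is a scalar.
\end{lem}

\begin{pf}
Assume that $V^p$ and $V^{p-1}$ are nonzero. The components $A\colon V^p\to V^{p-1}$ of the elements of $\fg^{-1}$ are all the linear maps, except in the case (R) with $2p-1=w$, where they are all the symmetric matrices with respect to dual bases. In both cases, the equalities $XA=AX$ show that $X$ acts on $V^p$ and $V^{p-1}$ by the same scalar.
\end{pf}

\begin{para}\label{metric}
On a Riemann surface, a {\it Higgs field} means a holomorphic $1$-form $\theta$ with values in $\fg^{-1}$. A {\it metric} means a $C^\infty$ map $h$ to $\exp\fp$, regarded as a Hermitian metric on the trivial bundle with fiber $V$. Write $\theta=a\,dt$ and $a^*=h^{-1}a^\dagger h$, and put
$$e(h)=[a,a^*]-\db(h^{-1}\partial h).$$
Then $e(h)\,dt\wedge d\bar t$ is the curvature of the connection
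$$\nabla=d+(h^{-1}\partial h)\,dt+a\,dt+a^*d\bar t.$$
In particular, $e(h)\,dA$ does not depend on the coordinate. On an open subset of a compact surface, we define $\|e(h)\|_{L^q}$ by using the pointwise norm of $h$ and a fixed area form on the compact surface.

We say that $h$ is {\it harmonic} if $e(h)=0$. In this case, $(\nabla,F_*)$ is a polarized variation with Hodge metric $h$, which is real in the case (R) (\cite{S1} Section 8). If the fiber at a base point $t_0$ is identified with $V$ by $\kappa h(t_0)^{1/2}$ with $\kappa\in G_{\bR}$, then the monodromy lies in $G_{\bR}$ and the period map has values in $D$.

Conversely, suppose that a period map is written as $gF_*$. Here $g$ is a multivalued holomorphic map to $G$ whose branches differ by left multiplication by the monodromy. Then $g^{-1}dg$ has values in $\fg^{\ge-1}$. Let $\theta$ be its $\fg^{-1}$-component, and write uniquely
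\begin{equation}\label{eq:iwasawa}
g=\kappa h^{1/2}g^+\qquad(\kappa\in G_{\bR},\ h\in\exp\fp,\ g^+\in\exp\fg^{>0}).
\end{equation}
Then $\theta$ and $h$ are the Higgs field and the Hodge metric of $\gr_F$ in the frame $g$. Hence $h$ is harmonic, and the above construction with $\kappa(t_0)$ gives back the period map.

For two metrics $h$ and $H$, the matrix $h^{-1}H$ has positive eigenvalues and determinant $1$. So $\tr(h^{-1}H)\ge n$, and $h^{-1}H$ is near to $1$ in the norm of $h$ if and only if its trace is near to $n$.
\end{para}

\begin{para}\label{facts}
We use the following results.

(1) (\cite{S1} Lemma 3.1.) For two metrics $h,H$ and $u=h^{-1}H$,
$$\partial\db\tr u=\tr\bigl(u\,e(h)\bigr)-\tr\bigl(u\,e(H)\bigr)+\bigl|(\db u)u^{-1/2}\bigr|_h^2+\bigl|[a,u]u^{-1/2}\bigr|_h^2 .$$

(2) (\cite{Do}; see \cite{LM} Section 2 for Higgs bundles.) Let $\theta$ and $h$ be given near a compact connected subsurface with nonempty smooth boundary. Then there is a unique harmonic metric on the subsurface which equals $h$ on the boundary.

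The references give this among all Hermitian metrics. The solution has values in $\exp\fp$ for the following reasons. The logarithm of its determinant is harmonic and vanishes on the boundary. By the uniqueness, it is invariant under the circle acting on $V^p$ with weight $p$. In the case (R), it is also invariant under the involution of $\mathrm{GL}(V)$ which defines $\mathrm{Aut}(Q)$.

(3) Let $\theta_\nu\to\theta$ locally uniformly, and let $H_\nu$ be harmonic for $\theta_\nu$. If $H_\nu^{\pm1}$ are locally uniformly bounded, a subsequence converges in $C^\infty$ on compact subsets to a harmonic metric for $\theta$. This follows from the interior estimate for metrics with bounded curvature (\cite{BS} Proposition 1, \cite{JW} Appendix C) and elliptic regularity.

(4) (\cite{Sc} Theorem 6.6.) For a pair $(N,\Psi)$, the Hodge metric and its inverse are $O(|\log|t||^c)$ for some $c$ in any holomorphic frame of the canonical extension. The same bounds follow for the bundles $\gr_F^p$ and $\det F^p$ on the disc.

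(5) (\cite{S2}, the table on p.\ 720 and Theorem 7.) Let $h$ be harmonic on a punctured disc. Assume that $\theta$ has at most a simple pole, with residue $R$, and that $h^{\pm1}=O(|\log|t||^c)$. Then the monodromy is unipotent, and its logarithm has the same Jordan type as $R$.

(6) Let $\theta$ be meromorphic at $0$. We say that a metric $h$ on the punctured disc is {\it mild} at $0$ if $|a|_h=O(|t|^{-1/2})$ and if, near $0$, it is comparable with $c^\dagger|t|^{2A}c$ for some $c\in G^0$ and some rational $A\in\fp$. If $h$ is harmonic and mild, the monodromy has finite order. This is again by \cite{S2}: the parabolic weights are rational, and the residue of $\theta$ on the graded pieces is zero.
\end{para}

\section{Local models}\label{s:loc}

In Sections \ref{s:loc}--\ref{s:solve}, we are in the situation of \ref{setup}. We fix $C$, $\Sigma$, $k$, and a coordinate and a pair $(N,\Psi)$ at each point of $\Sigma$, with $N$ in the Lie algebra of $G_{\bR}$.

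\begin{para}\label{normal}
We recall the normal form of a pair (cf.\ \cite{CF} Section 2). Let $F_0=\Psi(0)$, and let $(I^{p,q})$ be Deligne's splitting of the limit mixed Hodge structure. It is compatible with $Q$ in the case (R), so there is $g_0\in G$ with $g_0V^p=\bigoplus_qI^{p,q}$. Then
$$g_0F_*=F_0,\qquad R:=(2\pi i)^{-1}g_0^{-1}Ng_0\in\fg^{-1}.$$

Let $G^-=\exp\fg^{<0}$. Consider any pair $(N,\Psi')$ with the same $N$ such that $\Psi'(0)$ lies in the open cell $g_0G^-F_*$. Near $0$ we write uniquely $\Psi'=g_0m(t)F_*$ with $m(t)\in G^-$. The period map is $gF_*$ with $g=g_0t^Rm$. The form $g^{-1}dg$ has values in $\fg^{<0}$, and hence in $\fg^{-1}$ by the horizontality. Its residue $m(0)^{-1}Rm(0)$ is congruent to $R$ modulo $\fg^{\le-2}$, and so it equals $R$. Thus $c:=m(0)$ commutes with $R$, and
\begin{equation}\label{eq:ode}
g^{-1}dg=R\,\frac{dt}t+\sum_{j\ge0}a_jt^j\,dt,\qquad
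t\,\partial m+[R,m]=t\,m\sum_{j\ge0}a_jt^j .
\end{equation}
Since $j+\ad R$ is invertible for $j\ge1$, the class $\Psi'\bmod t^{k+1}$ is determined by
$$(\log c,\ a_0,\dots,a_{k-1})\in(\fg^{<0}\cap\ker\ad R)\times(\fg^{-1})^k .$$
We call this vector the {\it coordinates} of the pair. The given pair has $c=1$.

Conversely, let $c\in G^-$ commute with $R$, and let $\sum a_jt^j$ be a convergent series with values in $\fg^{-1}$. Then the regular singular equation \eqref{eq:ode} has a unique holomorphic solution with $m(0)=c$. It has values in $G^-$, because $t^Rmt^{-R}$ stays in one left coset of $G^-$ and tends to $c$ in a sector. The positivity is supplied by the next lemma.
\end{para}

\begin{lem}\label{l:pos}
There is a neighborhood $\mathcal U$ of $1$ in the centralizer of $N$ in $G$ with the following property. For each $L>0$ there is $y_0$ such that $e^{zN}cfF_0\in D$ whenever $c\in\mathcal U$, $f\in G$, $|f-1|\le L|t|$ and $\operatorname{Im}z\ge y_0$.
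\end{lem}

\begin{pf}
Take $Y$ in the Lie algebra of $G_{\bR}$ which splits the weight filtration $W$ of $N$ and satisfies $[Y,N]=-2N$. For $z=x+iy$ put $\lambda=y^{Y/2}\in G_{\bR}$. Then
$$\lambda e^{-xN}\cdot e^{zN}cfF_0=e^{iN}(\lambda c\lambda^{-1})(\lambda f\lambda^{-1})\lambda F_0 .$$
As $y\to\infty$, the filtration $\lambda F_0$ tends to the filtration $\hat F$ induced by $F_0$ on $\gr^W\cong V$. We have $e^{iN}\hat F\in D$ by \cite{CKS} Lemma 3.12. Since $c$ preserves $W$, we have $\lambda c\lambda^{-1}-1=O(|c-1|)$ uniformly for $y\ge1$. Finally $\lambda f\lambda^{-1}\to1$, since $|t|$ decays exponentially in $y$. The lemma follows because $D$ is open.
\end{pf}

\begin{para}\label{family}
Let $\Pi$ be the product over $\Sigma$ of the spaces of coordinates. We translate the origin of $\Pi$ to the coordinates of the given pairs. Choose two distinct points $x_0$ and $\infty$ of $C\ssm\Sigma$.

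Since $C\ssm\{\infty\}$ is affine, there are meromorphic $\fg^{-1}$-valued $1$-forms $\theta_b$ on $C$, depending affinely on $b\in\Pi$, with the following properties. They are holomorphic outside $\Sigma\cup\{\infty\}$. At each point of $\Sigma$, the form $\theta_b$ has the expansion \eqref{eq:ode}, with the given $R$ and with $a_0,\dots,a_{k-1}$ specified by $b$. The values of $\theta_0$ span $\fg^{-1}$. By analytic continuation, its values on any nonempty open subset then span $\fg^{-1}$.

At each point of $\Sigma$, solve \eqref{eq:ode} for $\theta_b$, with $c$ specified by $b$. Do the same at $x_0$, with $R=0$ and $g_0=c=1$. By Lemma \ref{l:pos}, we obtain period maps on fixed discs for all $b$ in a small closed ball $B$ centered at the origin of $\Pi$. By \eqref{eq:iwasawa}, we obtain harmonic metrics $h_b$.

Choose smaller disjoint closed discs $\Delta_x$ $(x\in\Sigma\cup\{x_0\})$ not containing $\infty$, and let $K$ be their union. Let $\Omega$ be the interior of $\Delta_{x_0}$. By a partition of unity applied to $\log h_b$, we extend $h_b$ from a neighborhood of $K$ to a metric on $C\ssm(\Sigma\cup\{\infty\})$, smooth also in $b$. Near $\infty$ we take $h_b=|t|^{-2MY_*}$. Here $Y_*\in\fp$ is the traceless operator acting on $V^p$ by $p$ plus a constant, and the integer $M$ is at least the order of the pole of every $\theta_b$. Then $|\theta_b|_{h_b}$ is bounded near $\infty$.

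Thus $h_b$ is mild at $\infty$, and $e(h_b)$ is bounded uniformly in $b$ and vanishes near $K$. From now on, $e$ is always formed with $\theta_b$.
\end{para}

The disc $\Omega$ serves only to exclude endomorphisms.

\begin{lem}\label{l:simple}
After shrinking $B$, there is $\delta>0$ with the following property. Let $b\in B$, and let $H$ be a metric on $\Omega$ with $\tr(h_b^{-1}H)\le n+\delta$. Let $X\colon\Omega\to\mathrm{End}(V)$ be holomorphic. Assume that $X$ preserves the grading, is $H$-self-adjoint, and commutes with $\theta_b$. Then $X$ is a constant scalar.
\end{lem}

\begin{pf}
The characteristic polynomial of $X$ is real and holomorphic, and hence constant. If the lemma is false, there are counterexamples with $b\to0$ and $H\to h_0$ uniformly. We normalize them by $\tr X=0$ and $\tr X^2=1$. They are then bounded, and Montel's theorem gives a normalized counterexample $X$ for $(\theta_0,h_0)$.

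Taking the adjoints of $\db X=0$ and $[\theta_0,X]=0$, we see that $\nabla X=0$. In the flat frame, $X$ is therefore a constant $X_0$ preserving the Hodge decomposition of $m(t)F_*$ for all $t$. Since $m(0)=1$, it preserves the grading of $V$. Hence $m^{-1}X_0m-X_0$ strictly lowers the grading. It also preserves $F_*$, and so it is zero. Thus $X_0$ commutes with $m^{-1}dm=\theta_0$, and hence with $\fg^{-1}$. By Lemma \ref{l:schur} it is a scalar, which contradicts the normalization.
\end{pf}

\begin{para}
For $\ep\ge0$, let $\cH_\ep$ be the set of pairs $(b,H)$ as follows: $b\in B$, and $H$ is a harmonic metric for $\theta_b$ on the punctured interiors of the discs $\Delta_x$ $(x\in\Sigma)$ such that $\tr(h_b^{-1}H)\le n+\ep$. By \ref{facts} (3), it is compact for the topology of $C^\infty$ convergence on compact subsets. The intersection of the $\cH_\ep$ for $\ep>0$ is $\cH_0=\{(b,h_b)\mid b\in B\}$.
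\end{para}

\begin{prop}\label{p:jet}
For a small $\ep>0$, there is a continuous map $\Theta\colon\cH_\ep\to\Pi$ such that

$(1)$ $\Theta(b,h_b)=b$, and

$(2)$ if $\Theta(b,H)=0$, then at each $x\in\Sigma$ the variation defined by $(\theta_b,H)$ is given by a pair $(N,\Psi')$ with $\Psi'\equiv\Psi\bmod t^{k+1}$.
\end{prop}

\begin{pf}
We work at one point of $\Sigma$. Fix a base point $t_0$ and a logarithm of it. Let $\kappa_b\in G_{\bR}$ be the value at $t_0$ of the factor $\kappa$ in \eqref{eq:iwasawa} for the model with parameter $b$. For $(b,H)\in\cH_\ep$, identify the fiber at $t_0$ with $V$ by $\kappa_bH(t_0)^{1/2}$.

The metric $H$ is comparable with $h_b$. By \ref{facts} (4) and (5), the monodromy is unipotent, and its logarithm $N_{b,H}$ has the Jordan type of $N$. So we have a pair $(N_{b,H},\Psi_{b,H})$, which is the model if $H=h_b$. The operator $N_{b,H}$ is continuous in $(b,H)$, and so is $\Psi_{b,H}$ on compact subsets of the punctured disc.

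We show that the latter continuity extends over the origin. Fix a generator of $\det F_*^p$. It is a holomorphic section of $\det F^p$ on the punctured disc, and its $H$-norm and the inverse of this norm are $O(|\log|t||^c)$. By \ref{facts} (4), it extends to a generator of $\det F^p$ on the disc. In the standard frame of the canonical extension, it is a nowhere vanishing holomorphic map $\psi^p_{b,H}$ from the disc to an exterior power of $V$. It gives the Pl\"ucker coordinates of $\Psi^p_{b,H}$. This map depends continuously on $(b,H)$ on any circle around $0$, and hence inside the circle by the maximum principle. This proves the claim.

The real nilpotent elements of a given Jordan type form finitely many $G_{\bR}$-orbits of the same dimension. So each orbit is open in their union. The orbit map of $N$ has a continuous local section sending $N$ to $1$. By the compactness of $\cH_\ep$, for a small $\ep$ we can therefore translate $(N_{b,H},\Psi_{b,H})$, by an element of $G_{\bR}$ depending continuously on $(b,H)$, to a pair $(N,\Psi')$ with $\Psi'(0)\in g_0G^-F_*$. We define $\Theta(b,H)$ by the coordinates of these pairs. Both (1) and (2) follow from \ref{normal}.
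\end{pf}

\section{Concentration of curvature}\label{s:conc}

This section is devoted to the following proposition.

\begin{prop}\label{p:conc}
After shrinking $B$, the following holds for every $\eta>0$. For each $b\in B$ there are a finite subset $T_b$ of $C\ssm K$ containing $\infty$ and a metric $\tilde h_b$ on $C\ssm(\Sigma\cup T_b)$ such that

$(1)$ $\tilde h_b=h_b$ near $K$,

$(2)$ $\|e(\tilde h_b)\|_{L^{3/2}}\le\eta$,

$(3)$ $\tilde h_b$ is mild at each point of $T_b$, and

$(4)$ if $b_\nu\to b$, then the sets $T_{b_\nu}$ accumulate only in $T_b$, and $\tilde h_{b_\nu}\to\tilde h_b$ locally uniformly outside $\Sigma\cup T_b$.
\end{prop}

The weights at the new punctures have to be rational, and so their eigenvalues cannot vary continuously with $b$. We will vary the noncentral weights by conjugation, and the central ones by moving the punctures.

Write $\fp=\fz\oplus\fp'$, where $\fz$ is the central part and $\fp'=\fp\cap[\fg^0,\fg^0]$. Both summands have bases consisting of rational elements. We fix such a basis $(Z_l)_l$ of $\fz$.

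\begin{lem}\label{l:conj}
There are rational elements $P_1,\dots,P_s\in\fp'$ and continuous maps $\kappa_1,\dots,\kappa_s$ from the closed unit ball of $\fp'$ to $G^0_{\bR}$ such that $X=\sum_i\Ad(\kappa_i(X))P_i$ on this ball.
\end{lem}

\begin{pf}
Let the $P_i$ be the members of a rational basis of $\fp'$ and their negatives. The map $(\kappa_i)_i\mapsto\sum\Ad(\kappa_i)P_i$ sends the identity to $0$. An element of $\fp'$ orthogonal to the image of its differential commutes with all $P_i$, and hence is zero. So the map has a local section near $0$. Multiply the $P_i$ by a large integer.
\end{pf}

\begin{para}\label{charge}
For a $C^\infty$ map $\gamma$ to $G^0$, put $E(\gamma)=\gamma\,e(\gamma^\dagger\gamma)\,\gamma^{-1}$. It has values in $\fp$, and its norm is the pointwise norm of $e(\gamma^\dagger\gamma)$. Computing the curvature in the unitary frame, we have
\begin{equation}\label{eq:E}
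E(\gamma)=-\partial\alpha-(\partial\alpha)^\dagger+[\alpha,\alpha^\dagger]+[a_\gamma,a_\gamma^\dagger],
\qquad\alpha=(\db\gamma)\gamma^{-1},\quad a_\gamma=\gamma a\gamma^{-1}.
\end{equation}
Put $E_b=E(h_b^{1/2})$, and let $E_b^{\fz}$ and $E_b'$ be its components.

We first arrange that
\begin{equation}\label{eq:charge}
\int_CE_b^{\fz}\,dA\quad\text{does not depend on }b.
\end{equation}
Let $\varphi\ge0$ be a nonzero $C^\infty$ function with compact support in $C\ssm(K\cup\{\infty\})$. Replace $h_b$ by $h_be^{\varphi Z}$ with $Z\in\fz$. This adds to $E_b$ the term $-\partial\db\varphi\cdot Z$, whose integral is zero, and it replaces $a_\gamma$ by $\Ad(e^{\varphi Z/2})a_\gamma$. Hence the derivative of the integral in $Z$ at $(b,Z)=(0,0)$ is given by the bilinear form
$$(Z,Z')\mapsto\int\varphi\,\bigl\langle[Z,a_\gamma],[Z',a_\gamma]\bigr\rangle\,dA$$
on $\fz$. This form is positive definite by Lemma \ref{l:schur}, because the values of $\theta_0$ span $\fg^{-1}$. By the implicit function theorem, after shrinking $B$, a continuous choice $Z=Z(b)$ gives \eqref{eq:charge}. The ball $B$ is not changed again.
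\end{para}

\begin{para}\label{onedisc}
We describe the modification on one small disc. Let $\zeta_0,\dots,\zeta_s$ be distinct points of the open unit disc with coordinate $\zeta$, and let $d(\zeta)$ be the distance to this finite set. Let $\ell_i$ be a real function with compact support in the unit disc which is $C^\infty$ outside $\zeta_i$, and such that $\ell_i-\log|\zeta-\zeta_i|^2$ is $C^\infty$ near $\zeta_i$. Let $\phi_i$ be the $C^\infty$ function equal to $-\partial_\zeta\partial_{\bar\zeta}\ell_i$ outside $\zeta_i$. Choose cutoff functions $\chi_i$ with disjoint supports, where $\chi_i=1$ near $\zeta_i$.

Let $\gamma$ and $\theta=a\,dt$ be given on a disc $t=t_0+r\zeta$ of radius $r$. For $X_0,\dots,X_s\in\fp$, put
$$\sigma_1=\sum_i\chi_i\ell_iX_i,\qquad\sigma_2=\sum_i(1-\chi_i)\ell_iX_i,\qquad
\tilde\gamma=e^{r^2\sigma_1/2}\,e^{r^2\sigma_2/2}\,\gamma .$$
The order of the factors matters: the singular one is on the left.
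\end{para}

\begin{lem}\label{l:onedisc}
Fix the functions $\ell_i,\chi_i$ and a bound for $X_i$, $a$, $\gamma^{-1}$ and the $C^2$-norm of $\gamma$ in $t$. Then, for a small $r$, we have uniformly outside the points $\zeta_i$
$$E(\tilde\gamma)=E(\gamma)+\sum_i\phi_iX_i+O(r\,d^{-5/4}),\qquad a_{\tilde\gamma}=O(d^{-1/8}).$$
Near $\zeta_i$, the metric $\tilde\gamma^\dagger\tilde\gamma$ is comparable with $c^\dagger|\zeta-\zeta_i|^{2r^2X_i}c$ for some $c\in G^0$.
\end{lem}

\begin{pf}
If $\gamma$ is replaced by $f\gamma$, then $\alpha$ in \eqref{eq:E} is replaced by $\beta+\Ad(f)\alpha$, where $\beta=(\db f)f^{-1}$. Further,
$$\partial(\Ad(f)\alpha)=[(\partial f)f^{-1},\Ad(f)\alpha]+\Ad(f)\partial\alpha .$$

First let $f=e^{r^2\sigma_2/2}$. Since $\sigma_2$ is $C^\infty$, we have $f=1+O(r^2)$, its first derivatives in $t$ are $O(r)$, and $\partial\beta=\frac12\partial_\zeta\partial_{\bar\zeta}\sigma_2+O(r^2)$. So $\gamma_2=f\gamma$ satisfies
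$$E(\gamma_2)=E(\gamma)-\partial_\zeta\partial_{\bar\zeta}\sigma_2+O(r),$$
and its $C^2$-norm is still bounded.

Next multiply $\gamma_2$ by $f=e^{r^2\sigma_1/2}$. Locally, $\sigma_1$ is a scalar function times one constant Hermitian matrix. Hence
$$\beta=\tfrac r2\,\partial_{\bar\zeta}\sigma_1,\qquad(\partial f)f^{-1}=\beta^\dagger,\qquad
\partial\beta=\tfrac12\partial_\zeta\partial_{\bar\zeta}\sigma_1,\qquad[\beta,\beta^\dagger]=0 .$$
We have $\beta=O(r/d)$. Since $\sigma_1=O(1+|\log d|)$, we also have $\Ad(f^{\pm1})-1=O(r^2d^{-1/8})$ for a small $r$. Substituting these in \eqref{eq:E} gives the two estimates.

For the last assertion, put $c=\gamma_2(\zeta_i)$. We have $\gamma_2c^{-1}=1+O(d)$ near $\zeta_i$. Hence $f\gamma_2c^{-1}f^{-1}$ tends to $1$ there.
\end{pf}

\begin{para}\label{discs}
We now construct a metric satisfying Proposition \ref{p:conc}, except that its central weights need not be rational.

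Cover $C\ssm K$, up to a set of measure zero, by finitely many disjoint open subsets of it, each relatively compact in a coordinate chart. On each of them we compute $E_b$ in the corresponding coordinate. Take an integer $\rho\ge1$ which bounds $|E_b|$ for all $b$.

Let $\tau>0$ be small. The function $\log|\zeta|^2-|\zeta|^2+1$ on the unit disc, extended by zero, has a Lipschitz derivative across the unit circle. Its $\partial_\zeta\partial_{\bar\zeta}$ is $-1$ on the punctured disc. We rescale it slightly, smooth it near the circle, and translate it by distinct small vectors $\zeta_i$. This gives functions $\ell_0,\dots,\ell_s$ as in \ref{onedisc} such that the $L^{3/2}$-norm of $\phi_i-1$ on the unit disc is at most $\tau$.

Next take a compact subset of the union of our open sets, not containing $\infty$, whose interior fills $C\ssm K$ up to an area $\tau$. Let $r_0>0$ be small compared with all these choices. By Vitali's covering theorem, this interior contains finitely many disjoint closed coordinate discs $\Delta_1,\dots,\Delta_J$ which fill it up to an area $\tau$. We may assume that their radii $r_j$ are rational and at most $r_0$. Let $t_j$ be their centers. Note that $\sum r_j^2$ is bounded below by a positive constant independent of $\tau$ and $r_0$.

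For $1\le i\le s$, put
$$X_{ji}(b)=\rho\,\Ad\bigl(\kappa_i(-E_b'(t_j)/\rho)\bigr)P_i .$$
These elements are rational, and their sum over $i$ is $-E'_b(t_j)$. Let $A$ be a rational linear combination of the $Z_l$ within the distance $\tau$ of $-\pi^{-1}\int_CE_b^{\fz}dA$. By \eqref{eq:charge}, we can take $A$ independent of $b$. Put
$$X_{j0}(b)=-E_b^{\fz}(t_j)+\xi(b),$$
where $\xi(b)\in\fz$ is determined by
\begin{equation}\label{eq:sum}
\sum_jr_j^2X_{j0}(b)=A .
\end{equation}
Comparing the integral with its Riemann sum, we see that $\xi(b)=O(\tau)$ uniformly in $b$ if $r_0$ is small. Hence all $X_{ji}$ are bounded independently of $\tau$, and $E_b+\sum_{i=0}^sX_{ji}=O(\tau)$ on $\Delta_j$.

Apply \ref{onedisc} on each $\Delta_j$ to $\gamma=h_b^{1/2}$ and $(X_{ji})_i$, and leave $h_b$ unchanged elsewhere. Let $h'_b$ be the resulting metric. Its punctures do not depend on $b$, and it is continuous in $b$. Since $d^{-5/4}$ belongs to $L^{3/2}$, Lemma \ref{l:onedisc} shows that the $L^{3/2}$-norm of $e(h'_b)$ on the union of the $\Delta_j$ is $O(\tau)$ if $r_0$ is small. On the complement it is $O(\tau^{2/3})$. We fix $\tau$ and $r_0$ so that
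$$\|e(h'_b)\|_{L^{3/2}}\le\eta/2\qquad(b\in B).$$
The weight $r_j^2X_{ji}$ at the $i$-th puncture of $\Delta_j$ is rational for $i\ge1$. At the $0$-th puncture $y_j$, the weight is central. We write it as $\sum_lc_{jl}(b)Z_l$.
\end{para}

\begin{para}
We finish the proof of Proposition \ref{p:conc}. Choose paths $p_j\colon[0,1]\to C\ssm(K\cup\{\infty\})$ from $y_1$ to $y_j$. For $x\in\bR$, define a divisor of degree zero with integer coefficients by
$$D_j(x)=\lfloor x\rfloor\,([y_j]-[y_1])+[p_j(x-\lfloor x\rfloor)]-[y_1].$$
As a measure, it is weakly continuous in $x$, also at the integers. Its difference from $x([y_j]-[y_1])$ has total variation at most $2$. For a large integer $q$, put
$$\nu_l(b)=\sum_j\Bigl(q^{-1}D_j\bigl(q\,c_{jl}(b)\bigr)-c_{jl}(b)\,([y_j]-[y_1])\Bigr).$$
This real divisor has degree zero and total variation at most $2J/q$. By \eqref{eq:sum}, the number $\sum_jc_{jl}(b)$ is rational. Hence
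\begin{equation}\label{eq:rat}
\sum_jc_{jl}(b)[y_j]+\nu_l(b)\quad\text{has rational coefficients.}
\end{equation}

Let $\mathcal G(x,y)$ be a Green function of $C$ with the singularity $\log|t(x)-t(y)|^2$, and let $u_l=\int\mathcal G(\cdot,y)\,d\nu_l(y)$. It is harmonic outside the support of $\nu_l$. Take a cutoff function $\chi$ with compact support in $C\ssm(K\cup\{\infty\})$ which equals $1$ near all the paths. Define
$$\tilde h_b=h'_b\exp\Bigl(\chi\sum_lu_lZ_l\Bigr).$$
Let $T_b$ consist of $\infty$, the punctures in the discs $\Delta_j$, and the moving points on the paths. Then (1) and (4) hold. The property (3) holds for a large $q$ by Lemma \ref{l:onedisc} and \eqref{eq:rat}.

It remains to check (2). Since the $Z_l$ are central, the passage from $h'_b$ to $\tilde h_b$ changes \eqref{eq:E} in only two ways. The first is the term $-\sum\partial\db(\chi u_l)Z_l$, which is $O(1/q)$ outside $T_b$. The second is the change of $[a_\gamma,a_\gamma^\dagger]$. It is supported in the support of $\chi$, and is bounded by a constant times
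$$|a|^2_{h'_b}\Bigl(\exp\bigl(c\textstyle\sum_l|u_l|\bigr)-1\Bigr)$$
for a constant $c$. The first factor is bounded in $L^4$ there by Lemma \ref{l:onedisc}. The second tends to zero in $L^4$ as $q\to\infty$, uniformly in $b$, by Jensen's inequality and the bound on the total variation of $\nu_l$. So (2) holds for a large $q$. \qed
\end{para}

\section{Correction of the metric}\label{s:solve}

The point of the next proposition is that $\eta$ does not depend on the number or the position of the punctures. Let $\delta$ be as in Lemma \ref{l:simple}.

\begin{prop}\label{p:solve}
For each $0<\ep\le\delta$ there is $\eta>0$ with the following property. Let $b\in B$, and let $T$ be a finite subset of $C\ssm K$ containing $\infty$. Let $h$ be a metric on $C\ssm(\Sigma\cup T)$ such that $h=h_b$ on $\Omega$ and $\|e(h)\|_{L^{3/2}}\le\eta$. Then there is a unique harmonic metric $H$ on $C\ssm(\Sigma\cup T)$ satisfying $\tr(h^{-1}H)\le n+\ep$.
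\end{prop}

\begin{pf}
Let $X\supset\Omega$ be the complement in $C$ of small open discs around the points of $\Sigma\cup T$. Let $H_X$ be the solution of the Dirichlet problem \ref{facts} (2) on $X$. Put
$$u=h^{-1}H_X,\qquad M=\max_X\tr u,\qquad v=u/M .$$
We claim that $M\le n+\ep$ for all $X$ if $\eta$ is small.

The function $\tr u$ attains its minimum $n$ along the boundary. So its outward normal derivative is not positive. Integrating \ref{facts} (1) over $X$ and using $u\le M$, we get
\begin{equation}\label{eq:energy}
\int_X\bigl(|\db v|_h^2+|[a,v]|_h^2\bigr)\,dA\le c_1\eta .
\end{equation}

Extend $\tr v$ to a Lipschitz function $f$ on $C$ by the constant $n/M$. By \ref{facts} (1) and the sign of the normal derivative, we have $\partial\db f\ge-|e(h)|_h$ on $C$ in the sense of distributions. Fix a $C^\infty$ probability measure $\mu$ with compact support in $\Omega$. Green's formula reads
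$$f(x)-\int f\,d\mu=\int_C\mathcal G_\mu(x,y)\,(-\partial\db f)(y)\,dA(y).$$
After adding a constant, the kernel $\mathcal G_\mu$ is nonnegative. It is bounded in $L^3$ uniformly in $x$. Since $\max f=1$, we get
\begin{equation}\label{eq:mean}
1-c_2\eta\le\int\tr v\,d\mu\le1 .
\end{equation}
The constants $c_1$ and $c_2$ depend only on $C$, its area form and $\mu$.

Suppose that the claim is false. Take counterexamples with $\eta_\nu\to0$, $b_\nu\to b$ and $M_\nu>n+\ep$. On $\Omega$, the matrices $v_\nu$ are uniformly bounded, and $\db v_\nu\to0$ in $L^2$ by \eqref{eq:energy}. By the interior estimate for $\db$ and Rellich's theorem, a subsequence converges in $L^2_{\mathrm{loc}}(\Omega)$ and almost everywhere. The limit $v$ is holomorphic, preserves the grading, and is $h_b$-self-adjoint. It commutes with $\theta_b$ by \eqref{eq:energy}. So it is a constant scalar by Lemma \ref{l:simple}, and this scalar is $1/n$ by \eqref{eq:mean}. Since $\det v_\nu=M_\nu^{-n}$, we conclude that $M_\nu\to n$, a contradiction.

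Now let the removed discs shrink. By the claim and \ref{facts} (3), a subsequence of the $H_X$ converges to a harmonic metric $H$ with the desired bound.

Let $H'$ be another one, and put $u=H^{-1}H'$. By \ref{facts} (1), $\tr u$ is a bounded subharmonic function on the complement of a finite subset of $C$. Hence it is constant. Again by \ref{facts} (1), $u$ is holomorphic and commutes with $\theta_b$. By Lemma \ref{l:simple} it is a scalar, and $u=1$ because $\det u=1$.
\end{pf}

\section{Proofs of the main theorems}\label{s:pf}

\begin{para}
We prove Theorem \ref{t:main} (1) and (2). By \ref{gap}, we can treat the intervals separately. For an interval with one element, we take a constant variation. So we may assume that we are in the case (C) or (R) of \ref{setup}.

Fix $B$ as in Lemma \ref{l:simple} and Proposition \ref{p:conc}. By Proposition \ref{p:jet} (1) and the compactness of the sets $\cH_\ep$, there is $0<\ep\le\delta$ such that
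$$b-\Theta(b,H)\in B\qquad\text{for all }(b,H)\in\cH_\ep .$$
Take $\eta$ for this $\ep$ by Proposition \ref{p:solve}, and take $(T_b,\tilde h_b)$ for this $\eta$ by Proposition \ref{p:conc}. For each $b\in B$, we obtain a unique harmonic metric $H_b$ on $C\ssm(\Sigma\cup T_b)$ with $\tr(\tilde h_b^{-1}H_b)\le n+\ep$.

The map $B\to\cH_\ep$; $b\mapsto(b,H_b)$ is continuous. In fact, let $b_\nu\to b$. By Proposition \ref{p:conc} (4) and \ref{facts} (3), any subsequence of the $H_{b_\nu}$ has a further subsequence which converges on $C\ssm(\Sigma\cup T_b)$. The limit satisfies the conditions which characterize $H_b$.

Thus $b\mapsto b-\Theta(b,H_b)$ is a continuous map from $B$ to $B$. By Brouwer's theorem it has a fixed point $b$, and then $\Theta(b,H_b)=0$. The variation defined by $(\theta_b,H_b)$ satisfies (1) by Proposition \ref{p:jet} (2). Since $H_b$ is comparable with $\tilde h_b$, it is mild at the points of $T=T_b$. So (2) follows from \ref{facts} (6).
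\end{para}

\begin{para}
We prove Theorem \ref{t:main} (3). We are in the case (R). Increase $k$, and add to $\Sigma$ a point at which we prescribe $N=0$, $g_0=c=1$, and coefficients $a_0,\dots,a_{k-1}$ spanning $\fg^{-1}$. The variation constructed above is nonsingular at this point, and its period map there is $m(t)F_*$ as in \ref{normal}.

The identity component of the Zariski closure of the monodromy group is reductive by the semisimplicity theorem (\cite{De} Section 1). So it is enough to show that any tensor $\sigma$ fixed by it is killed by $\fg$. By the theorem of the fixed part (loc.\ cit.) on a finite covering, the Hodge components of $\sigma$ are flat. Hence we may assume that $\sigma$ has a pure Hodge type everywhere. As in the proof of Lemma \ref{l:simple}, we get $m(t)^{-1}\sigma=\sigma$. Therefore $\sigma$ is killed by all $a_j$, and so by $\fg^{-1}$. The same argument for $\bar\sigma$ shows that $\sigma$ is killed by $\fg^1$. Since there is no gap, each simple root of $\fg$ has degree $0$ or $1$, and each simple factor has a root of degree $1$. So $\fg^{-1}$ and $\fg^1$ generate $\fg$. This completes the proof of Theorem \ref{t:main}.
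\end{para}

\begin{para}
We deduce the corollaries. Extend $H_0$ to a small disc as in \ref{germ}, and apply Theorem \ref{t:main} with $C=\bP^1$, $\Sigma=\{0\}$ and $k=0$. This gives Corollary \ref{c:main} (1).

For (2), let $q$ be a common multiple of the orders of the local monodromies along $T$. Take a rational function $f$ which has a simple zero at each point of $T$ and is invertible at $0$. Let $C'$ be a component of the smooth projective curve $y^q=f$, and let $\Sigma'$ be the fiber over $0$. The covering is unramified along $\Sigma'$. The pullback of the variation has trivial local monodromy at the points over $T$. So it extends over them by the nilpotent orbit theorem with $N=0$.

Corollary \ref{c:geom} follows from Corollary \ref{c:main} and \cite{FN3} Corollary 2.7, which says that the cohomology of $X$ is a nonk\'et PLH.
\end{para}

\begin{para}
Finally we prove Theorem \ref{t:runge}. By \ref{gap}, we may again assume that we are in the case (C) or (R). A holomorphic principal bundle on a disc is trivial. So we can write $F=gF_*$ with $g$ holomorphic, and $\omega=g^{-1}dg$ has values in $\fg^{\ge-1}$.

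Approximate $\omega$, uniformly on a closed disc of radius larger than $\rho$, by polynomial forms with values in $\fg^{\ge-1}$. We may choose them so that the values of their $\fg^{-1}$-components span $\fg^{-1}$. The corresponding maps $g$, with the same initial value, converge to the given one. Hence they eventually define horizontal maps from this disc to $D$. So we may assume that $\omega$ itself is such a polynomial form. Let $\theta$ be its $\fg^{-1}$-component, and let $h$ be the harmonic metric given by \eqref{eq:iwasawa}.

Take $C=\bP^1$ and $\Sigma=\emptyset$. Let $K$ be the union of $\{|t|\le\rho'\}$, where $\rho'$ is slightly larger than $\rho$, and a disjoint disc $\Delta_{x_0}$ carrying the model of \ref{family} for $\theta$. Extend the metric as in \ref{family}. The proofs of Lemma \ref{l:simple} and of Propositions \ref{p:conc} and \ref{p:solve} apply without change, with $B$ reduced to a point. They give harmonic metrics for $\theta$ on Zariski open subsets of $\bP^1$ containing $K$, which are mild at all the punctures and converge to $h$ uniformly on $K$. By \ref{facts} (3), the flat connections converge on $\{|t|\le\rho\}$. Hence so do the period maps, normalized at $0$ as in \ref{metric}. The local monodromies are finite by \ref{facts} (6). \qed
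\end{para}

\end{document}
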